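# Leptoquarks and Neutrino Masses for Arbitrary Quark–Lepton Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In SU(5) with a type II seesaw, the couplings of the scalar leptoquark doublet are proportional to $BM_\nu$, where $M_\nu$ is the neutrino mass matrix and $B$ is an unknown unitary matrix. Existing predictions assume a particular $B$. We determine what the theory predicts without this assumption. We find the exact set of possible $b$-tagged branching fractions, in closed form if the lightest neutrino is massless, and show that it is independent of the Majorana phases. Tree-level $\mu$–$e$ conversion and $K_L\to\ell\ell'$ can be switched off for every neutrino spectrum, but a sharp sum rule forces flavor violation into other meson decays. With current data this gives $M_\Psi v_\Delta>0.19$ (0.71) TeV·eV for the normal (inverted) hierarchy, for all $B$ and all phases. Every leptoquark Yukawa coupling is then below $0.26\ (0.07)\,M_\Psi/\text{TeV}$. For the anti-diagonal $B$ used previously, the bound of 1.6 TeV·eV found at vanishing phases is replaced by 1.8 TeV·eV for all phases.

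## I. Introduction

Grand unification places quarks and leptons in common multiplets, so it can relate the couplings of new colored particles to neutrino masses. A simple example is the SU(5) model of Doršner and Fileviez Pérez [1]. Its $\mathbf{15}_H$ contains both the triplet of the type II seesaw and a leptoquark (LQ) doublet that may lie at the TeV scale.

Fileviez Pérez, Han, Li and Ramsey-Musolf [2] worked out the phenomenology of this LQ. They found that its decays distinguish the normal hierarchy (NH) from the inverted hierarchy (IH), and that $b$-tagging can probe a Majorana phase. From $K_L\to\mu^+\mu^-$, at vanishing phases, they obtained $M_\Psi v_\Delta>1.6$ TeV·eV, where $M_\Psi$ is the LQ mass and $v_\Delta$ the triplet vev. Their analysis takes the quark–lepton mixing matrix $B$ to be anti-diagonal.

Later work also fixes this matrix. Calibbi and Gao [3] studied lepton flavor violation with LQ couplings that have the flavor structure of $M_\nu$ itself. Heeck and Teresi [4] assumed quark–lepton alignment in a related Pati–Salam model. Bounds minimized over an unknown mixing matrix exist for the Pati–Salam vector LQ [5], whose coupling matrix is unitary. We know of no such treatment when the singular values of the coupling are the neutrino masses.

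Here we let $B$ range over all of U(3). We obtain necessary and sufficient conditions on the LQ branching fractions, and we identify the flavor violation that no choice of $B$ can remove. We also strengthen the bound of Ref. [2] within its own texture.

Section II defines the couplings. Section III treats the low-energy constraints and Section IV the LQ decays. Section V gives the consequences for the LHC, and Section VI summarizes.

## II. Light Leptoquarks and Quark–Lepton Mixing

The doublet $(\Psi_1,\Psi_2)\sim(\mathbf 3,\mathbf 2,1/6)$ has the interactions [1,2]

$$
\mathcal L_Y=-\Gamma_{i\alpha}\,\bar d_{Ri}\,(e_{L\alpha}\Psi_1-\nu_{L\alpha}\Psi_2)+\text{h.c.},\qquad
Y\equiv v_\Delta\Gamma=BM_\nu , \tag{1}
$$

with $i=d,s,b$ and $\alpha=e,\mu,\tau$. Here $M_\nu=U^*\,\text{diag}(m_k)\,U^\dagger$ and $U=V K$, where $V$ is the Dirac part of the lepton mixing matrix and $K=\text{diag}(e^{i\Phi_1/2},1,e^{i\Phi_2/2})$. The other phases of Ref. [2] are absorbed into $B$ and the lepton fields.

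As in Ref. [2], we work at tree level and neglect higher-dimensional corrections to the $\mathbf{15}_H$ coupling and Yukawa-induced running. Gauge running gives a flavor-blind factor, which we absorb into $v_\Delta$. We take a common mass $M_\Psi$ for the doublet, since precision data limit its splitting to about 60 GeV [2].

The anti-diagonal $B$ was chosen to lengthen the proton lifetime [6], but it is not the only way to do so. In that solution the gauge-mediated amplitudes are suppressed by $|V_{ub}|$ whatever $B$ is. Ref. [6] also gives a solution with only antineutrino modes. Its rates do not depend on $B$, and its lifetime is only three times shorter. Extensions with a $\mathbf{45}_H$ can instead raise the unification scale [3]. We therefore keep $B$ free.

Define

$$
H=M_\nu^\dagger M_\nu ,\qquad H_{\alpha\beta}=\sum_k U_{\alpha k}U^*_{\beta k}\,m_k^2 . \tag{2}
$$

Two ordered sets of vectors in $\mathbb C^3$ are related by a unitary matrix exactly when they have the same inner products. Hence **a matrix $Y$ has the form (1) if and only if**

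$$
Y^\dagger Y=H. \tag{3}
$$

For the same reason, any two columns with the inner products required by Eq. (3) can be completed to an allowed $Y$.

## III. Constraints on the Physical Parameters

### A. Neutrino oscillation data

Neutrino masses are given in meV and ordered as $m_0\le m_{\rm mid}\le m_{\max}$. We use ranges that cover the $3\sigma$ intervals of NuFIT 7.0 [7]:

$$
72\le\Delta m^2_{21}\le77,\qquad 2460\le|\Delta m^2_{3\ell}|\le2580,\qquad 0.44\le s_{23}^2\le0.59,
$$

$$
|U|=\begin{pmatrix}0.815\text{–}0.835&0.530\text{–}0.560&0.144\text{–}0.155\\0.259\text{–}0.495&0.484\text{–}0.677&0.656\text{–}0.754\\0.275\text{–}0.506&0.495\text{–}0.685&0.640\text{–}0.739\end{pmatrix}, \tag{4}
$$

where $\ell=1$ for NH and $\ell=2$ for IH.

### B. Rare decays

LQ exchange generates

$$
\mathcal L_{\rm eff}=-\frac{\Gamma_{i\alpha}\Gamma^*_{j\beta}}{2M_\Psi^2}\,(\bar d_i\gamma^\mu P_Rd_j)\,(\bar e_\beta\gamma_\mu P_Le_\alpha+\bar\nu_\beta\gamma_\mu P_L\nu_\alpha). \tag{5}
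$$

We write

$$
S=\left(\frac{M_\Psi v_\Delta}{\text{TeV·eV}}\right)^2,\qquad C_{ij}=\frac{Y^*_{ie}Y_{j\mu}}{S},
$$

so that $C_{ij}$ is $\Gamma^*_{ie}\Gamma_{j\mu}/M_\Psi^2$ in units of $10^{-6}\,\text{TeV}^{-2}$. Table I lists the limits. The conversion from rates to coefficients is given in Appendix A.

**Table I.** Limits at 90% C.L. on $\mu$–$e$ transitions.

| Process | Limit | Constraint |
|---|---|---|
| $\mu\to e$ in Au [8] | $7\times10^{-13}$ | $\lvert C_{dd}\rvert<3.5$ |
| $K_L\to\mu^\pm e^\mp$ [9] | $4.7\times10^{-12}$ | $\lvert C_{ds}+C_{sd}\rvert<20$ |
| $B^+\to\pi^+\mu^\pm e^\mp$ [10] | $1.8\times10^{-9}$ | $\lvert C_{db}\rvert^2+\lvert C_{bd}\rvert^2<830^2$ |
| $B^+\to K^+\mu^-e^+,\ K^+\mu^+e^-$ [11] | $(7.0,\ 6.4)\times10^{-9}$ | $\lvert C_{sb}\rvert+\lvert C_{bs}\rvert<2750$ |

#### 1. $K_L$ decays and $\mu$–$e$ conversion

These are the leading constraints in Ref. [2], but they give no bound for general $B$. Define $\theta\in[0,\pi/2]$ by $\cos\theta=|H_{e\mu}|/\sqrt{H_{ee}H_{\mu\mu}}$. For $0\le\phi\le\theta$, take the $e$ and $\mu$ columns

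$$
\begin{aligned}
Y_{ie}&=\sqrt{H_{ee}}\,(0,\ \sin\phi,\ \cos\phi),\\
Y_{i\mu}&=e^{i\arg H_{e\mu}}\sqrt{H_{\mu\mu}}\,\big(0,\ -\sin(\theta-\phi),\ \cos(\theta-\phi)\big).
\end{aligned} \tag{6}
$$

They have the inner products required by Eq. (3), so they occur for some $B$, whatever the spectrum and phases. Since $Y_{de}=Y_{d\mu}=0$, the tree-level LQ contributions to $\mu$–$e$ conversion and to $K_L\to ee,\ \mu\mu,\ \mu e$ all vanish. A general bound must come from other processes.

#### 2. $K^+\to\pi^+\nu\bar\nu$

Let $G$ be the $(d,s)$ block of $YY^\dagger$. Let $X$ be the Standard Model (SM) amplitude, taken to be flavor universal; in our units $|X|\simeq260$. The standard expression [12] can be rearranged as

$$
\text{BR}=\kappa\sum_{\alpha\beta}\left|X\delta_{\alpha\beta}+\frac{Y_{d\alpha}Y^*_{s\beta}}{S}\right|^2
=\kappa\left[2|X|^2+\left|X+\frac{G_{ds}}S\right|^2+\frac{\det G}{S^2}\right], \tag{7}
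$$

with $\kappa=4.1\times10^{-16}$. We used $G_{dd}G_{ss}=|G_{ds}|^2+\det G$.

The eigenvalues of $YY^\dagger$ are the $m_k^2$. By Cauchy interlacing, the eigenvalues of $G$ obey $m_0^2\le\gamma_1\le m_{\rm mid}^2\le\gamma_2\le m_{\max}^2$. Therefore, for every $B$,

$$
\text{BR}(K^+\to\pi^+\nu\bar\nu)\ \ge\ \tfrac23\,\text{BR}_{\rm SM}+\kappa\,\frac{m_0^2m_{\rm mid}^2}{S^2}. \tag{8}
$$

The exact minimum follows with little more work. At fixed $\gamma_{1,2}$, rotations of $d$ and $s$ give $G_{ds}$ any value in the disc $|G_{ds}|\le(\gamma_2-\gamma_1)/2$. Lowering $\gamma_1$ enlarges this disc and reduces $\det G$, so we set $\gamma_1=m_0^2$. Any $\gamma_2$ in its interval is then realized by spanning the $(d,s)$ plane with the lightest eigenvector and a combination of the other two. Thus

$$
\min_B\text{BR}=\kappa\left[2|X|^2+\left(|X|-\frac{\gamma_2-m_0^2}{2S}\right)_+^2+\frac{m_0^2\gamma_2}{S^2}\right], \tag{9}
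$$

where $(x)_+=\max(x,0)$. The bracket is convex in $\gamma_2$ and stationary at $2S|X|-m_0^2$. In Eq. (9), $\gamma_2$ is the point of $[m_{\rm mid}^2,m_{\max}^2]$ closest to this value.

NA62 measures $\text{BR}=(9.6^{+1.9}_{-1.8})\times10^{-11}$ [13]. Equation (7) then gives (Appendix A)

$$
\sqrt{\det G}<460\,S. \tag{10}
$$

#### 3. A sum rule for $\mu$–$e$ violation

The Cauchy–Binet identity, applied to the $e$ and $\mu$ columns of $Y$, gives

$$
\sum_{i<j}|Y_{ie}Y_{j\mu}-Y_{je}Y_{i\mu}|^2=H_{ee}H_{\mu\mu}-|H_{e\mu}|^2\equiv D . \tag{11}
$$

Since $D$ is the $\tau\tau$ cofactor of $H$,

$$
D=|U_{\tau1}|^2m_2^2m_3^2+|U_{\tau2}|^2m_1^2m_3^2+|U_{\tau3}|^2m_1^2m_2^2 . \tag{12}
$$

Oscillation data imply $D>0$, even for $m_0=0$. Each product in Eq. (11) has the modulus of a meson decay amplitude, so the triangle inequality yields

$$
\boxed{\ \sum_{i<j}\big(|C_{ij}|+|C_{ji}|\big)^2\ \ge\ \frac{D}{S^2}\ } \tag{13}
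$$

**No choice of $B$ removes $\mu$–$e$ violation from the $s\to d$, $b\to d$ and $b\to s$ transitions at once.**

The inequality is sharp for every spectrum. For the couplings (6) only the $(s,b)$ term is nonzero, and

$$
S\,(|C_{sb}|+|C_{bs}|)=\sqrt{H_{ee}H_{\mu\mu}}\,\sin\theta=\sqrt D . \tag{14}
$$

#### 4. The bound for arbitrary $B$

The Cauchy–Binet identity for the $d$ and $s$ rows shows that the $(d,s)$ term of Eq. (11) is at most $\det G$. Table I bounds the other two terms. Together with Eq. (10),

$$
D/S^2<460^2+2\times830^2+2750^2<3030^2 .
$$

Combining this with $\det G\ge m_0^2m_{\rm mid}^2$ gives

$$
\boxed{\ \left(\frac{M_\Psi v_\Delta}{\text{TeV·eV}}\right)^2>\max\left\{\frac{\sqrt D}{3030\ \text{meV}^2},\ \frac{m_0\,m_{\rm mid}}{460\ \text{meV}^2}\right\}\ } \tag{15}
$$

for all $B$ and all phases. From Eqs. (4) and (12), $\sqrt D\ge|U_{\tau1}|m_2m_3>115$ for NH and $\sqrt D\ge|U_{\tau3}|m_1m_2>1540$ for IH. Table II shows the resulting limits.

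**Table II.** Lower bound on $M_\Psi v_\Delta$ in TeV·eV for arbitrary $B$.

| $m_0$ (meV) | 0 | 10 | 50 | 100 |
|---|---|---|---|---|
| NH | 0.19 | 0.53 | 2.3 | 4.6 |
| IH | 0.71 | 1.0 | 2.7 | 4.9 |

For $m_0=0$, Eq. (15) is within 5% in $M_\Psi v_\Delta$ of the best bound that these processes can give. To see this, note that $Y$ then has rank two. Since $D>0$, its $\tau$ column is a combination of the two columns (6), and the $d$ quark decouples completely. Only the last row of Table I remains. As $\phi$ runs from 0 to $\theta$, the ratio $|C_{sb}/C_{bs}|$ takes every value. Both LHCb limits can therefore be satisfied down to $S\simeq\sqrt D/2750$, and $\sqrt{3030/2750}=1.05$.

We do not claim that Eq. (15) is optimal for $m_0>0$. Loop-induced or lepton-flavor-conserving processes may also strengthen it.

### C. The anti-diagonal texture

For the $B$ of Ref. [2], the $d$, $s$ and $b$ rows of $Y$ are the $\tau$, $\mu$ and $e$ rows of $M_\nu$, each with an arbitrary phase. The decay $K_L\to\mu^+\mu^-$ is sensitive to $\text{Re}\,(Y^*_{d\mu}Y_{s\mu})$, which these phases can set to zero. The bound of Ref. [2] therefore does not carry over directly to general phases.

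A stronger bound nevertheless holds. Appendix B combines $\mu$–$e$ conversion, $K_L\to\mu e$ and Eq. (10) to prove

$$
M_\Psi v_\Delta>1.8\ \text{TeV·eV} \tag{16}
$$

for both hierarchies, every $m_0$, all phases and the full ranges (4). For NH with $m_1\le10$ meV the bound rises to 2.3 TeV·eV.

## IV. Leptoquark Decays and Neutrino Masses

### A. Inclusive lepton flavors

We normalize to the fermionic width. With $\Sigma_2=\sum_km_k^2$, one has $\text{BR}(\Psi_1\to d_i\ell^+_\alpha)=|Y_{i\alpha}|^2/\Sigma_2$. By Eq. (3), the sum over quarks does not depend on $B$:

$$
P_\alpha=\frac{H_{\alpha\alpha}}{\Sigma_2}=\frac13+\frac{\Delta m^2_{21}(|U_{\alpha2}|^2-\frac13)+\Delta m^2_{31}(|U_{\alpha3}|^2-\frac13)}{\Sigma_2}. \tag{17}
$$

At the best fit of Ref. [7], the numerator for $\alpha=e$ is $-785$ for NH and $+760$ for IH. The sign of $P_e-1/3$ thus gives the hierarchy, and its size gives $m_0$.

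The phase independence of these fractions was noted in Ref. [2], and the same expression describes $H^+\to\ell^+\nu$ in the type II seesaw [14]. The dependence on $B$ appears only when quark flavor is tagged.

### B. The exact range of the $b$-tagged fractions

Let $p_\alpha=\text{BR}(\Psi_1\to b\,\ell^+_\alpha)$. The light-jet fractions are $P_\alpha-p_\alpha$, and $\text{BR}(\Psi_2\to b\bar\nu)=\sum_\alpha p_\alpha$. The $P_\alpha$ and $p_\alpha$ therefore contain all the information available from $b$-tagging.

Put $h=H/\Sigma_2$. **A triple $(p_e,p_\mu,p_\tau)$ occurs for some $B$ if and only if**

$$
\sum_\alpha c_\alpha p_\alpha\le\lambda_{\max}\!\left(\sqrt h\ \text{diag}(c)\,\sqrt h\right)\quad\text{for all }c\in\mathbb R^3, \tag{18}
$$

where $\lambda_{\max}$ is the largest eigenvalue.

To prove this, write $Y=W\sqrt H$ with $W$ an arbitrary unitary matrix, as Eq. (3) allows. If $\eta^\dagger$ is the $b$ row of $W$, then

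$$
p_\alpha=\eta^\dagger\sqrt h\,E_\alpha\sqrt h\,\eta ,
$$

where $E_\alpha$ projects on flavor $\alpha$ and $\eta$ is any unit vector.

We now use a theorem of Au-Yeung and Poon [15]: for three Hermitian $n\times n$ matrices $A_l$ with $n\ge3$, the set of triples $(\eta^\dagger A_l\eta)$ over complex unit vectors $\eta$ is convex. Our set is also compact, so it is the intersection of its supporting half-spaces. The maximum of $\sum c_\alpha p_\alpha$ over $\eta$ is the right side of Eq. (18), which completes the proof.

Choosing $c=\pm(1,1,1)$ and the coordinate directions gives the exact ranges

$$
\frac{m_0^2}{\Sigma_2}\le\text{BR}(\Psi_2\to b\bar\nu)\le\frac{m_{\max}^2}{\Sigma_2},\qquad 0\le p_\alpha\le P_\alpha . \tag{19}
$$

For $m_0=0$ the first range is 0–97% for NH and 0–51% for IH. Two signatures of Ref. [2] are therefore specific to its texture: the $be$ channel can be absent in the IH, and $b\bar\nu$ can dominate in the NH.

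### C. One massless neutrino

For $m_0=0$ the infinite family (18) reduces to two inequalities. Let $k$ label the massless state and $r,t$ the other two. Define

$$
\mu_n=\frac{m_n^2}{\Sigma_2},\qquad u_\alpha=|U_{\alpha k}|^2,\qquad w_\alpha=u_\alpha p_\alpha,\qquad w=\sum_\alpha w_\alpha,\qquad \Lambda=w^2-2\sum_\alpha w_\alpha^2 ,
$$

and let $J$ be the leptonic Jarlskog invariant. **A non-negative triple $p_\alpha$ occurs for some $B$ if and only if $\Lambda\ge0$ and**

$$
\boxed{\ \frac12\sum_\alpha u_\alpha P_\alpha\,(w-2w_\alpha)-|J(\mu_r-\mu_t)|\sqrt\Lambda\ \le\ \mu_r\mu_t\,u_eu_\mu u_\tau\ } \tag{20}
$$

To derive this, set $z_\alpha=Y_{b\alpha}/\sqrt{\Sigma_2}$. Equation (1) gives $\sum_\alpha z_\alpha U_{\alpha n}=\xi_n\sqrt{\mu_n}$, where $\xi_n=(BU^*)_{bn}$ is an arbitrary unit vector. Since $\xi_k$ drops out, $z$ is allowed exactly when

$$
\sum_\alpha z_\alpha U_{\alpha k}=0,\qquad Q\equiv\sum_{n=r,t}\frac1{\mu_n}\Big|\sum_\alpha z_\alpha U_{\alpha n}\Big|^2\le1 . \tag{21}
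$$

The first condition says that the numbers $\zeta_\alpha=z_\alpha U_{\alpha k}$ close a triangle with sides $\sqrt{w_\alpha}$. By Heron's formula, suitable phases exist if and only if $\Lambda\ge0$. For cyclic $(\alpha,\beta,\gamma)$ one then has

$$
\zeta_\alpha\zeta_\beta^*=-\tfrac12(w-2w_\gamma)\pm\tfrac i2\sqrt\Lambda ,
$$

with a common sign set by the orientation of the triangle. Both orientations are possible.

Put $\rho_\alpha=U_{\alpha n}/U_{\alpha k}$. Using $\sum\zeta_\alpha=0$,

$$
\Big|\sum_\alpha\zeta_\alpha\rho_\alpha\Big|^2=\frac12\sum_{\rm cyc}(w-2w_\gamma)\,|\rho_\alpha-\rho_\beta|^2\mp\sqrt\Lambda\sum_{\rm cyc}\text{Im}\,\rho_\alpha\rho_\beta^* . \tag{22}
$$

Let $n'$ be the massive state other than $n$. Unitarity of $U$ gives

$$
|\rho_\alpha-\rho_\beta|^2=\frac{u_\gamma|U_{\gamma n'}|^2}{u_eu_\mu u_\tau},\qquad
\sum_{\rm cyc}\text{Im}\,\rho_\alpha\rho_\beta^*=\pm\frac{J}{u_eu_\mu u_\tau},
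$$

where the last sign is opposite for $n=r$ and $n=t$. We insert these into $Q$ and use $\mu_r|U_{\gamma r}|^2+\mu_t|U_{\gamma t}|^2=P_\gamma$:

$$
\mu_r\mu_t\,u_eu_\mu u_\tau\,Q=\frac12\sum_\gamma u_\gamma P_\gamma(w-2w_\gamma)\pm J(\mu_r-\mu_t)\sqrt\Lambda .
$$

Requiring $Q\le1$ for at least one orientation gives Eq. (20).

As an example, for IH the condition $\Lambda\ge0$ implies

$$
\big|s_{23}\sqrt{p_\mu}-c_{23}\sqrt{p_\tau}\big|\le\tan\theta_{13}\sqrt{p_e}. \tag{23}
$$

A sizable $b\mu$ signal must then be accompanied by a comparable $b\tau$ signal, for every $B$.

### D. Majorana phases

The regions above depend only on $H$. This reflects the identity

$$
M_\nu(\Phi_1,\Phi_2)=R\,M_\nu(0,0),\qquad R=V^*K^{*2}V^T\in\text{U}(3). \tag{24}
$$

The parameters $(B,\Phi_1,\Phi_2)$ and $(BR,0,0)$ give the same LQ couplings. No observable that depends only on these couplings and on oscillation parameters can determine the Majorana phases.

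In particular, the $b$-tagged pattern associated with $\Phi_1=\pi$ in Ref. [2] is reproduced exactly at $\Phi_1=0$ by another $B$. That measurement needs independent information on $B$.

## V. Implications for the LHC

QCD pair production is independent of $B$, so the search channels of Ref. [2] still apply. A signal can be interpreted in four steps:

1. $P_e$ determines the hierarchy and $m_0$ through Eq. (17).
2. $P_\mu$ is then predicted and tests the model.
3. The $b$-tagged fractions must satisfy Eq. (18), or Eq. (20) if $m_0=0$. No further condition follows from Eq. (1).
4. The anti-diagonal texture requires in addition $\sum_\alpha p_\alpha=P_e$.

Single production measures the size of the couplings. Every $|\Gamma_{i\alpha}|$ is at most $m_{\max}/v_\Delta$, the largest singular value of $\Gamma$. Equation (15) therefore gives

$$
|\Gamma_{i\alpha}|^2\left(\frac{\text{TeV}}{M_\Psi}\right)^2<\min\left\{3.03\times10^{-3}\,\frac{m_{\max}^2}{\sqrt D},\ \ 4.6\times10^{-4}\,\frac{m_{\max}^2}{m_0m_{\rm mid}}\right\}. \tag{25}
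$$

For NH, $m_{\max}^2/\sqrt D\le m_3/(|U_{\tau1}|m_2)<21.8$. For IH, $m_{\max}^2/\sqrt D\le m_2/(|U_{\tau3}|m_1)<1.6$. Hence

$$
|\Gamma_{i\alpha}|<0.26\,\frac{M_\Psi}{\text{TeV}}\quad(\text{NH}),\qquad |\Gamma_{i\alpha}|<0.07\,\frac{M_\Psi}{\text{TeV}}\quad(\text{IH}). \tag{26}
$$

A measured coupling above $0.1\,M_\Psi/\text{TeV}$ would exclude the IH. By the second entry of Eq. (25), it would also require $m_1m_2<0.046\,m_3^2$, and so $m_1<10$ meV. Both conclusions hold for all $B$ and all phases. We have not simulated the experimental sensitivity to such couplings.

## VI. Summary and Conclusions

We have derived the connection between the $\mathbf{15}_H$ leptoquark and neutrino masses without assuming a form for the quark–lepton mixing matrix. The results are as follows.

- The possible $b$-tagged branching fractions fill the convex region (18). For a massless lightest neutrino this region has the closed form (20).
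- The inclusive lepton fractions still determine the hierarchy and the mass scale. The Majorana phases cannot be extracted without independent knowledge of $B$.
- Tree-level $\mu$–$e$ conversion and $K_L\to\ell\ell'$ can always be rotated away. The sharp inequality (13) and the exact minimum (9) give the flavor violation that remains.
- For every $B$, $M_\Psi v_\Delta>0.19$ TeV·eV (NH) or $0.71$ TeV·eV (IH), rising to 4.6 TeV·eV for $m_0\ge0.1$ eV. The couplings obey Eq. (26).
- For the anti-diagonal texture, $M_\Psi v_\Delta>1.8$ TeV·eV for all phases, and 2.3 TeV·eV for NH with $m_1\le10$ meV.

## Appendix A: Normalization of the Rates

**Conversion.** The formula of Refs. [2,16] is

$$
\omega_{\rm conv}=\frac{|\Gamma_{de}\Gamma_{d\mu}|^2m_\mu^5}{4M_\Psi^4}\,(V^{(p)}+2V^{(n)})^2 .
$$

With $V^{(p)}=0.0974$, $V^{(n)}=0.146$ and $\omega_{\rm capt}=13.07\times10^6\ \text{s}^{-1}$, it gives $R^{\rm Au}=5.8\times10^{-14}|C_{dd}|^2$.

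**Meson decays.** The decays in Table I probe only the vector or only the axial quark current, so they can be normalized to SM decays with the same matrix element. The LQ operator has coefficient $\frac12C_{ij}\times10^{-6}\,\text{TeV}^{-2}$. The charged-current coefficient is $2\sqrt2G_F|V_{uq}|=33.0\,|V_{uq}|\ \text{TeV}^{-2}$. Unreferenced inputs are from Ref. [17].

- From $\text{BR}(K^+\to\mu^+\nu)=0.636$, $\tau_{K_L}/\tau_{K^+}=4.13$ and $|V_{us}|=0.224$, we get $\text{BR}(K_L\to\mu^\pm e^\mp)=1.2\times10^{-14}|C_{ds}+C_{sd}|^2$.
- From $\text{BR}(B^0\to\pi^-\ell^+\nu)=1.50\times10^{-4}$, $\tau_{B^+}/\tau_{B^0}=1.076$ and $|V_{ub}|=3.74\times10^{-3}$, we get $\text{BR}(B^+\to\pi^+\mu^\pm e^\mp)=2.65\times10^{-15}(|C_{db}|^2+|C_{bd}|^2)$.
- The SM short-distance result is $\text{BR}(B^+\to K^+\nu\bar\nu)=2.87\times10^{-3}|V_{tb}V_{ts}|^2$ [18], for three flavors with coefficient $0.259\,|V_{tb}V_{ts}|\ \text{TeV}^{-2}$. The two modes $B^+\to K^+\mu e$ then have branching fractions $3.55\times10^{-15}|C_{sb}|^2$ and $3.55\times10^{-15}|C_{bs}|^2$.

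**$K^+\to\pi^+\nu\bar\nu$.** The normalization $\kappa_+=5.17\times10^{-11}$ of Ref. [19] corresponds to $\kappa=4.1\times10^{-16}$ in Eq. (7). The NA62 central value plus $1.64\sigma$ is $12.7\times10^{-11}$.

The SM amplitude for $\nu_\tau$ differs from the other two by about 10%. The amplitude matrix therefore departs from $X\delta_{\alpha\beta}$ by 5% of its norm. We allow for this with the triangle inequality, which raises the limit on Eq. (7) to $13.8\times10^{-11}$. Taking the low value $\text{BR}_{\rm SM}=7.8\times10^{-11}$ then gives Eq. (10).

We use the published experimental limits without reweighting their efficiencies. A 20% change in all rate limits would shift the bounds on $M_\Psi v_\Delta$ by about 5%.

## Appendix B: The Bound for the Anti-Diagonal Texture

Write $n_{\alpha\beta}=|(M_\nu)_{\alpha\beta}|$, and abbreviate $x=n_{e\mu}$, $y=n_{e\tau}$, $z=n_{\mu\tau}$. The first two rows of Table I give

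$$
yz\le3.5\,S,\qquad |xz-y\,n_{\mu\mu}|\le20\,S . \tag{B1}
$$

From $H=M_\nu^\dagger M_\nu$ and $\sum_\alpha n_{\alpha\alpha}\le\Sigma_1\equiv\sum_km_k$,

$$
|H_{e\tau}|\le y\,(n_{ee}+n_{\tau\tau})+xz\le y\,\Sigma_1+20\,S, \tag{B2}
$$

$$
|H_{\mu\tau}|\le xy+z\,(n_{\mu\mu}+n_{\tau\tau})\le xy+z\sqrt{2(T-2z^2)}, \tag{B3}
$$

where $T=H_{\mu\mu}+H_{\tau\tau}$.

An off-diagonal element of $H$ is $\Delta m^2_{3\ell}U_{\alpha3}U^*_{\beta3}$ plus one term proportional to $\Delta m^2_{21}$. The ranges (4) then give, in both hierarchies,

$$
|H_{e\tau}|\ge194,\qquad |H_{\mu\tau}|\ge1150,\qquad |H_{e\mu}|\le334 . \tag{B4}
$$

Suppose now that $S\le1.8^2=3.24$. In this texture $\det G$ is the $ee$ cofactor of $H$, which is Eq. (12) with $\tau\to e$. Thus

$$
\det G\ge0.975\,m_1^2m_3^2\quad(\text{NH}),\qquad \det G\ge m_1^2\,(0.02\,m_1^2+0.98\,m_3^2)\quad(\text{IH}).
$$

Equation (10) requires $m_1^2<720$ for NH and $m_3^2<680$ for IH. In both cases

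$$
\Sigma_1\le141,\qquad T\le4030,\qquad x\le\sqrt{H_{\mu\mu}}\le47.2 .
$$

Equation (B2) gives $y\ge0.916$. Any lower bound on $y$ gives $z\le11.34/y$ by Eq. (B1), and then Eq. (B3) gives

$$
47.2\,y\ \ge\ xy\ \ge\ 1150-z\sqrt{2(4030-2z^2)} .
$$

The last term increases with $z$ over the relevant range. Three iterations give $y\ge1.72$, then $y\ge11.9$, then $y\ge22.5$. We end with $xy>1060$ and $z<0.51$.

For NH this contradicts $2xy\le H_{ee}<810$.

For IH, Eq. (B1) gives $n_{\mu\mu}\le(xz+64.8)/y<4$. Since $H_{\mu\mu}=x^2+n_{\mu\mu}^2+z^2\ge1028$, we have $x\ge31.8$. Also

$$
n_{ee}\ge|U_{e1}|^2m_1-|U_{e2}|^2m_2-|U_{e3}|^2m_3>16 .
$$

It follows that $|H_{e\mu}|\ge x\,(n_{ee}-n_{\mu\mu})-yz>370$, which contradicts Eq. (B4). This proves Eq. (16).

Finally, take NH with $m_1\le10$ and suppose that $S\le2.3^2$. Then $\Sigma_1\le75.1$, $n_{\mu\mu}+n_{\tau\tau}\le m_2+m_3\le65.1$ and $H_{ee}\le187$. Equations (B1) and (B2) give $y\ge1.17$ and $z\le15.9$. The first inequality in Eq. (B3) then gives $xy>114$, which contradicts $2xy\le H_{ee}$.
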